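\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\area}{\mathrm{area}}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}

\title{A Tight Bound for the Reconfiguration of\\ Polygonal Subdivisions via Recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{district map} subdivides a simple polygon into $k$ connected polygons. A \emph{recombination} move replaces two adjacent districts by two others with the same union and the same areas. Akitaya, Gonczi, Souvaine, T\'oth, and Weighill proved that two maps with at most $n$ vertices and matching areas are at most $(\log n)^{O(\log k)}$ moves apart, and that $\Omega(\log n)$ moves may be needed. We determine the worst case up to a constant factor. We show that $O(k\log n)$ moves always suffice, whatever the areas, and that all intermediate maps can be chosen to have $n^{O(1)}$ vertices. We also show that for all $k\geq 3$ and $n\geq 4k$, some pair of maps requires $\Omega(k\log n)$ moves.
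\end{abstract}

\section{Introduction}

A redistricting plan divides a territory into connected districts of prescribed population. To decide whether a plan is an outlier, one compares it with a random sample of plans, usually drawn by a Markov chain. A popular step for such a chain is \emph{recombination} (ReCom), which unites two neighboring districts and divides their union anew~\cite{DDS}. Two basic questions are whether this step leads from every plan to every other plan, and how many steps are needed.

Akitaya, Gonczi, Souvaine, T\'oth, and Weighill~\cite{AGSTW} posed these questions in a continuous model, in which the territory and the districts are polygons and population is area. They showed that two maps with $k$ districts of matching areas and at most $n$ vertices are joined by $(\log n)^{O(\log k)}$ moves, through maps with $n^{k^{O(1)}}$ vertices. For $k=3$ they obtained the tight bound $\Theta(\log n)$. They left open whether the number of moves, and the complexity of the intermediate maps, can be made polynomial in $k$ and $n$. We answer both questions affirmatively, and show that the worst-case number of moves is $\Theta(k\log n)$.

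\paragraph{Related Work.}
To our knowledge, the bounds in~\cite{AGSTW} are the best published ones for the continuous model. In the discrete model, where districts are connected subgraphs of a graph, reachability is PSPACE-complete~\cite{AKKST}. It holds for some families of lattice regions~\cite{Cannon,EJV}, and there are also plans that no move can change~\cite{TF,EJV}.

Bounds that are logarithmic in the number of crossings also occur for curves on surfaces. Using an algorithm of Agol, Hass, and Thurston~\cite{AHT}, Lackenby and Yazdi~\cite{LY} connect two pants decompositions with $n\geq2$ crossings by $O(\chi^2\log n)$ elementary moves, where $\chi$ is the Euler characteristic of the surface. Those moves have no area constraint, and we do not use these results. Our exchange rounds do resemble their method of simplifying a whole bundle of parallel arcs at once.

\paragraph{Contributions.}
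We prove that any two area-compatible $k$-district maps of complexity at most $n$ are joined by $O(k\log n)$ ReCom moves, through maps of complexity $n^{O(1)}$ (Theorem~\ref{thm:upper} in Section~\ref{sec:general}). The constants are absolute, and the district areas are arbitrary. We prove a matching lower bound for all $k\geq3$ and $n\geq4k$ (Theorem~\ref{thm:lower} in Section~\ref{sec:lower}).

For the upper bound, the largest district serves as a background and the others become thin curves through weighted points (Section~\ref{sec:pre}). This takes to its extreme the use of narrow corridors in~\cite{AGSTW}. Local changes then cost $O(1)$ moves (Section~\ref{sec:local}). The main step shows that $O(k)$ moves remove a constant fraction of the crossings with the target. Besides the planar separator theorem~\cite{LT}, it uses two standard tools: cycle canceling in transportation problems, and clustering of trees in the manner of Frederickson~\cite{Fred}.

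The lower bound combines Floyd's entropy argument~\cite{Floyd} with $\lfloor k/3\rfloor$ disjoint copies of a hard instance for three districts. The idea that a winding district forces the other districts to wind is from~\cite{AGSTW}. We measure winding separately in each copy, in the spirit of the subsurface projections of Masur and Minsky~\cite{MM}, and show that the copies cannot help each other.

\section{Preliminaries}\label{sec:pre}

We use the model of~\cite{AGSTW}. A \emph{polygon} is a compact connected set bounded by one or more pairwise disjoint simple polygonal cycles. It is \emph{simple} if there is one cycle. The \emph{domain} $\R$ is a simple polygon, and \emph{area} is the integral of a fixed nonnegative integrable density on $\R$. A \emph{$k$-district map} consists of $k$ interior-disjoint polygons of positive area, the \emph{districts}, whose union is $\R$. Its \emph{complexity} is their total number of vertices. A \emph{ReCom move} replaces two districts that share a segment by two polygons with the same union and the same two areas. Maps $M=(D_1,\dots,D_k)$ and $M'=(D_1',\dots,D_k')$ are \emph{area-compatible} if, after renumbering, $\area(D_i)=\area(D_i')$ for all $i$. Logarithms are binary.

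We begin with two facts about polygons.

\begin{lemma}\label{lem:split}
Let $z$ be a vertex of a simple polygon $Q$ with $s$ vertices, and let $0<a<\area(Q)$. Some arc with $O(s)$ segments that starts at $z$ cuts $Q$ into two simple polygons, of which the one on a prescribed side has area $a$.
\end{lemma}
\begin{proof}
Triangulate $Q$ by diagonals, and map it piecewise linearly onto a strictly convex polygon with the same triangulation. Rotate a chord about the image of $z$. Its preimage has $O(s)$ segments, and the area on either side varies continuously.
\end{proof}

\begin{lemma}\label{lem:order}
The districts of a map can be ordered, starting with any given one, so that the union of the first $j$ districts is a polygon for every $j$.
\end{lemma}
\begin{proof}
Let $H\neq\R$ be a polygon that is a union of districts. A \emph{neighbor} is a district outside $H$ that shares a segment with $H$. There is at least one. For a neighbor $D$, the set $H\cup D$ is a polygon unless it has a \emph{pinch}: a point $v$ at which $H$ and $D$ occupy two sectors separated by two gaps. In that case a Jordan curve in $\inter(H\cup D)\cup\{v\}$ separates the gaps, so they lie in different components of $\mathbb{R}^2\setminus(H\cup D)$. Call such a component a \emph{pocket} of $D$ if it is bounded. Every pinch gives a pocket, and pockets lie in $\R$ because $\R$ is simple.

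Suppose that every neighbor has a pinch. Among all pockets of all neighbors choose an inclusion-minimal one, say a pocket $\Omega$ of $D$. The district $E$ next to $H$ in the corresponding gap is a neighbor, and $\inter E\subset\Omega$. Of the two components of $\mathbb{R}^2\setminus(H\cup E)$ at a pinch of $E$, one misses the connected set $\inter D$, and hence misses $D$. This component borders $E$ along a segment, so it is a proper subset of $\Omega$. It is a smaller pocket, which is a contradiction. Thus some neighbor can be added to $H$.
\end{proof}

\paragraph{Wire Representation.}
Fix positive integers $f,b_1,\dots,b_k$ with
\begin{equation}\label{eq:slack}
b_i\leq 2f\qquad\text{for all }i,
\end{equation}
and a set $P$ of $f+\sum_i b_i$ points in $\inter\R$, called \emph{beads}. From now on, arcs, trees, and graphs are polygonal and lie in $\inter \R$, and arcs are simple. Near each bead that it contains, such a set coincides with a horizontal segment centered at the bead. In particular, beads are never endpoints or branch points.

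A \emph{layout} is a tuple $\A=(A_1,\dots,A_k)$ of pairwise disjoint trees, called \emph{wires}, such that $A_i$ contains exactly $b_i$ beads. The $f$ beads on no wire are \emph{free}. A \emph{redraw} passes from a layout to another one that differs in a single wire. In Section~\ref{sec:reduction} we inflate the beads so that they carry almost all of the area. A redraw then becomes a ReCom move with the background district.

\paragraph{Two Measures of Complexity.}
Some arcs, trees, and graphs \emph{form an $r$-graph} if their union is a plane graph with at most $r$ edges, of which each of them is a subgraph. Here an edge may have any number of bends and beads. Their \emph{size} is the number of vertices of the straight-line graph that they form together with $\partial\R$ and all beads. The first measure controls the number of moves, and the second controls the complexity of the maps.

A \emph{thin} neighborhood of a set is a sufficiently narrow regular neighborhood. In particular, it avoids all beads and wires that the set avoids. We use three elementary constructions.
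\begin{enumerate}
\item[(C1)] A connected graph contains a tree with the same beads: open its cycles at bead-free places.
\item[(C2)] Let $T$ be a subtree of an $r$-graph $\Gamma$. Walk around $T$ at a small distance, running on each edge once to pick up its beads, and stop just before closing up. This gives an arc with the same beads as $T$. It lies in a thin neighborhood of $T$ and forms an $O(r)$-graph with $\Gamma$.
\item[(C3)] Let $\Gamma$ be an $r$-graph that contains some wires and avoids the others, which we call \emph{fixed}. A face of $\Gamma$ remains connected when we delete the fixed wires, the beads, and the complement of $\inter\R$. Hence points on its boundary can be joined through the face by bead-free arcs that avoid the fixed wires. By (C2), the free beads in the face also lie on a single arc that avoids the fixed wires. Thus $\Gamma$ extends to a connected $O(r)$-graph that contains all free beads and avoids the fixed wires.
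\end{enumerate}
Each construction multiplies the size by a factor that depends only on $r$. For (C3), route the new arcs along the dual graph of a triangulation.

\section{Reconfiguration for a Bounded Number of Wires}\label{sec:local}

This section provides the local operations of our algorithm. Their cost does not depend on the number of beads or on the wires that stay in place.

\subsection{Bounded Changes}

\begin{lemma}\label{lem:bounded}
For every $r$ there is a constant $c(r)$ with the following property. Let layouts $\A$ and $\A'$, of joint size $s$, differ only in the wires with indices in $I$. Suppose that the wires $A_i'$, $i\in I$, are arcs, and that the wires $A_i,A_i'$, $i\in I$, form an $r$-graph. Then at most $c(r)$ redraws transform $\A$ into $\A'$, through layouts of size at most $c(r)s$.
\end{lemma}
\begin{proof}
Use (C3) to extend the $r$-graph to a connected graph $\Gamma$ that contains all free beads and avoids the wires outside $I$. We add to $\Gamma$ every wire that we draw. We use two kinds of redraws, each of which multiplies the size and the number of edges of $\Gamma$ by at most a constant.

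\emph{Reassigning beads.} Let $j\in I$. Let $S$ be a set of $b_j$ beads, each free or on $A_j$, that consists of all beads on certain edges of $\Gamma$ (we may subdivide an edge to get the count right). In a copy of $\Gamma$, consider the edges that carry beads outside $S$ and belong to no wire other than $A_j$. Replace each of them by a parallel bead-free arc. Next take a thin disk around each other wire of $I$, and replace the part of the graph in that disk by the boundary of the disk. The resulting graph is connected, avoids the other wires, and has bead set $S$. By (C1), we can redraw $A_j$ as a tree with bead set $S$. This tree can be made to contain any given path of $\Gamma$ that avoids the other wires and has no beads outside $S$.

\emph{Pushing off an arc.} Let $B$ be a directed path in $\Gamma$ whose beads are free. Let $C$ be the last component along $B$ of its intersection with the wires, and let $C\subset A_j$. Take a thin disk $\Delta$ around the part of $B$ from $C$ to the end. Replace $A_j\cap\Delta$ by $\partial\Delta$ minus a short arc. The omitted arc avoids $A_j$ and contains the point where $\partial\Delta$ meets $B$, if there is one. The wire remains a tree with the same beads, and the component $C$ disappears.

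Now fix $i\in I$, and cut $A_i'$ into consecutive arcs $B_1,B_2$ with at most $f$ beads each, using~\eqref{eq:slack}. Since there are $f$ free beads, the free beads outside $B_1$ are at least as many as the occupied beads on $B_1$. With one reassignment per wire, we can therefore make all beads of $B_1$ free. We then push all wires off $B_1$, and reassign $A_i$ so that it contains $B_1$.

Repeat this for $B_2$, directed away from $B_1$, while keeping $B_1\subset A_i$. We push off all components except the one that contains the common endpoint of $B_1$ and $B_2$. Now no wire other than $A_i$ meets $A_i'$, so we can redraw $A_i$ as $A_i'$. The number of redraws, and the growth of $\Gamma$, are bounded in terms of $r$. Induction on $|I|\leq r$ completes the proof.
\end{proof}

\subsection{Slides}

A \emph{piece} of an arc $A$ on an arc $\beta$ is a component of $A\cap\beta$. The next construction, a \emph{slide along $\beta$}, redistributes the beads of $\beta$ among the pieces. We use it to define layouts, which we then reach by redraws.

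\begin{lemma}\label{lem:slide}
Let a family of disjoint arcs have $r\geq1$ pieces on an arc $\beta$. Assign to the pieces nonnegative integers whose sum is the number of beads on $\beta$. The arcs can be modified in a thin neighborhood of $\beta$ so that they stay disjoint, their pieces keep their order, and each piece contains the assigned number of beads. In this neighborhood, $\beta$ and the old and new arcs form an $O(r^2)$-graph, with $O(r^2)$ vertices for each vertex or bead of $\beta$.
\end{lemma}
\begin{proof}
Regard the neighborhood as a straight strip with axis $\beta$. Each piece is continued by at most two \emph{legs}, which run from its ends to the sides of the strip. Choose new disjoint pieces in the same order, with the assigned numbers of beads. Join their ends to the outer ends of the corresponding legs by segments of the strip. These segments are disjoint, since the order is unchanged, and each meets each old leg in at most one component. In the plane, each new leg bends $O(1)$ times per vertex of $\beta$.
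\end{proof}

\subsection{Changes in a Disk or an Annulus}

In the next lemma the old and the new wires may cross arbitrarily often. We work on the sphere $\mathbb{R}^2\cup\{\infty\}$.

\begin{lemma}\label{lem:annulus}
Let layouts $\A$ and $\A'$ differ only in the wires of $I$. Let $U$ be a closed disk or annulus on the sphere, whose boundary lies in $\inter\R$ and avoids the beads and the wires outside $I$. Suppose that
\begin{enumerate}
\item[(i)] in both layouts, each wire of $I$ is an arc that meets $U$ and has no endpoint in $U$, and these wires together meet $U$ in at most four arcs, crossing $\partial U$ transversally;
\item[(ii)] the layouts agree outside the interior of $U$;
\item[(iii)] at most $f$ of the beads in $U$ are free or lie on wires of $I$.
\end{enumerate}
Then $O(1)$ redraws transform $\A$ into $\A'$, through layouts of size $O(s)$, where $s$ is the joint size of $\A$, $\A'$, and $\partial U$.
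\end{lemma}
\begin{proof}
Call a bead \emph{available} if it is free or lies on a wire of $I$. By (iii), at least $\sum_{i\in I}b_i$ available beads lie outside $U$. Let $V$ be a component of the complement of $U$. The curve $\partial V$ and the parts of the wires of $I$ in $V$ form an $O(1)$-graph. By (C3), (C1), and (C2), a thin neighborhood of $\overline V$ contains an arc $\alpha_V$ whose beads are the available beads in $V$, and which avoids the wires outside $I$. It forms an $O(1)$-graph with the wires of $I$ in either layout.

If $U$ is a disk, lay the wires of $I$ one after another along $\alpha_V$. By Lemma~\ref{lem:bounded}, this layout is $O(1)$ redraws away from both $\A$ and $\A'$.

If $U$ is an annulus, we have two disjoint arcs $\alpha_1,\alpha_2$. Join an end of $\alpha_1$ to an end of $\alpha_2$ by a bead-free \emph{bridge} that otherwise avoids $\alpha_1$, $\alpha_2$, and the wires outside $I$. By (C3), applied face by face, the bridge can be chosen to cross the wires of $\A$ only $O(1)$ times. Lay the wires of $I$ one after another along the resulting arc. Do the same for $\A'$, with its own bridge but the same order of the wires. The two new layouts are $O(1)$ redraws away from $\A$ and $\A'$, respectively, by Lemma~\ref{lem:bounded}. They can be chosen to differ only in the one wire, if any, that passes over the bridge.
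\end{proof}

\section{Reconfiguration for \texorpdfstring{$k$}{k} Districts}\label{sec:general}

\subsection{Overview of the Algorithm}

A \emph{task} consists of a layout, a set $I$ of wires that are arcs, and an arc $\tau$, the \emph{track}. The track contains exactly the beads of the wires in $I$, and avoids all other wires. To \emph{solve} the task is to turn the wires in $I$ into subarcs of $\tau$, in any order, leaving the other wires in place. A \emph{$(k,N)$-task} has at most $k$ wires in $I$, which have at most $N$ pieces on $\tau$ in total. The size of a task is the joint size of its layout and its track.

The \emph{overlay graph} $G$ of a task has the pieces as vertices. It has an edge for each part of $\tau$, and for each part of a wire, between two consecutive pieces. It is a plane multigraph of maximum degree at most four. The edges along $\tau$ form a Hamiltonian path $T^*$.

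We solve tasks by two reductions that call each other.
\begin{itemize}
\item \emph{Settling} (Section~\ref{sec:settle}). When there are $O(k)$ pieces, $O(k)$ redraws put all but a small fraction of the wires on the track.
\item \emph{Exchange rounds} (Sections~\ref{sec:cores}--\ref{sec:rounds}). A $(k,N)$-task reduces to $O(\log(2N/k))$ tasks with $O(k)$ pieces each.
\end{itemize}
We then sort the wires along the track (Section~\ref{sec:sort}), and translate redraws into ReCom moves (Section~\ref{sec:reduction}).

\subsection{Settling Most Wires}\label{sec:settle}

We use the following theorem of Lipton and Tarjan~\cite{LT}: for every $r\geq1$, every planar graph with $N$ vertices has a set of $O(N/\sqrt r)$ vertices whose removal leaves components with at most $r$ vertices each.

\begin{lemma}\label{lem:settle}
There is a constant $c_0\geq1$ such that, for every $r\geq1$, a task of size $s$ with at most $N$ pieces can be solved with $O_r(N)$ redraws and one subtask. The subtask has at most $c_0N/\sqrt r+1$ wires and at most $N$ pieces. The subtask, and all layouts that occur outside it, have size $O_r(s)$.
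\end{lemma}
\begin{proof}
Apply the separator theorem to $G$, and let $S$ be the set of removed vertices. It divides the remaining pieces into at most $|S|+1$ \emph{blocks} of consecutive pieces along $\tau$. Each block lies in one component of $G-S$.

Let $K$ be a component of $G-S$. Form a bipartite multigraph whose nodes are the blocks in $K$ and the wires with a piece in $K$. Each piece in $K$ is an edge between its block and its wire, weighted by its number of beads. While the edges of positive weight contain a cycle, alternately increase and decrease the weights along the cycle until one of them vanishes. This preserves integrality and the total weight at every node. In the end, the edges of positive weight form a forest.

Slide along the subarc of $\tau$ spanned by each block in $K$, so that the pieces get their new weights. Every wire keeps its number of beads, so the result is a layout. The old and new wires involved form an $O(r^2)$-graph, and Lemma~\ref{lem:bounded} performs the change with $O_r(1)$ redraws. We do this for each $K$ in turn. The slides take place in disjoint neighborhoods, so they leave $G$ unchanged and increase the size to $O_r(s)$ in total.

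Root each tree of these forests at a block. A wire of degree at least two has a block as a child, so there are at most $|S|+1$ such wires. At most $|S|$ wires have a piece in $S$. Every other wire lies in a single component and now has all its beads in one piece. Trim each such wire to a subarc of that piece that avoids the ends of $\tau$, and call it \emph{settled}.

Modify $\tau$ by a short bead-free detour alongside each settled wire. The new track and the at most $2|S|+1$ unsettled wires form the subtask. After solving it, trim these wires so that each detour lies entirely in one of them or meets none.

Finally, eliminate the detours in their order along $\tau$. Suppose that a wire $J$ contains the detour around a settled wire $E$. The part of $J$ before the detour lies on $\tau$ and directly precedes $E$. Move $E$ to the first beads of this stretch of $\tau$, and let $J$ run through the rest of the stretch and then continue as before. By Lemma~\ref{lem:bounded}, this takes $O(1)$ redraws per detour.
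\end{proof}

\subsection{Tree Representation of a Track}\label{sec:cores}

Thicken the overlay graph $G$ within a thin neighborhood of $\tau$ and the wires of $I$: each vertex becomes a disk, and each edge becomes a band. We place the disks and the bands of $T^*$ on the right side of $\tau$, so that the part of $\tau$ that carries the beads lies on the boundary of their union. All beads of $\tau$ then lie on the boundaries of disks, away from the bands. For a subgraph $H$, let $\N(H)$ be the union of its disks and bands.

For every spanning tree $T$, the set $\N(T)$ is a closed disk, and its boundary passes through all beads of $\tau$. Fix a point $o$ on the boundary of a vertex disk, away from $\tau$ and the bands. Cutting $\partial\N(T)$ open at $o$ gives a track $\sigma(T)$. The tracks of two trees differ only at the bands of the edges in which the trees differ. Hence:
\begin{equation}\label{eq:close}
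\text{$k$ disjoint subarcs of $\sigma(T)$ have $O(k+|T\setminus T'|)$ pieces on $\sigma(T')$.}
\end{equation}

We shall keep $G$ fixed and move a spanning tree $T$ towards $T^*$. The next lemma finds the places where progress can be made. Let $\kappa=2^{13}$.

\begin{lemma}\label{lem:cores}
Let $T$ be a spanning tree of $G$ with $X=|T^*\setminus T|\geq\kappa^2k$. There are a spanning tree $T_1$ with $|T\setminus T_1|\leq 8k$ and $|T^*\setminus T_1|\leq X$, and $8k$ vertex-disjoint subgraphs of $G$, called \emph{cores}, such that every core $K$ satisfies the following.
\begin{enumerate}
\item[(i)] $T_1\cap K$ is a spanning tree of $K$.
\item[(ii)] $K$ contains at least $X/(2^{11}\kappa k)$ edges of $T^*\setminus T_1$.
\item[(iii)] Call the edges of $T_1$ with exactly one end in $K$ its \emph{ports}. There are between one and four ports. If there are more than two, they all lie in one face of $K$.
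\end{enumerate}
\end{lemma}
\begin{proof}
Call the edges of $T^*\setminus T$ \emph{missing}, and put $\omega=X/(\kappa k)\geq\kappa$. The weight of a vertex is the number of missing edges at it, which is at most two. Root $T$. Repeatedly mark a deepest vertex whose remaining subtree has weight more than $\omega$, and delete that subtree. This marks at least one and at most $2\kappa k$ vertices. Close the marked set under lowest common ancestors to obtain a set $Z$ with $|Z|\leq4\kappa k$.

Call the components of $T-Z$ \emph{clusters}. There are at most $16\kappa k$ clusters, each of weight at most $\omega$. At most two edges of $T$ leave a cluster: one to a parent, and one to a child in $Z$.

At most $8\kappa k\leq X/4$ missing edges have an end in $Z$. Every other missing edge joins a \emph{pair} $\{C,C'\}$ of clusters, where we allow $C=C'$. By planarity, at most $64\kappa k$ pairs occur. Call a pair \emph{heavy} if it is joined by at least $\omega/256$ missing edges. The other pairs account for at most $X/4$ missing edges, so there are at least $X/(2\omega)=\kappa k/2$ heavy pairs. A cluster is in at most $256$ of them. We can therefore greedily choose $\kappa k/1024=8k$ disjoint heavy pairs.

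If a chosen pair has $C=C'$, its core is $C$ together with all missing edges that have both ends in $C$. If $C\neq C'$, contract both clusters to points. The missing edges between them divide the sphere into sectors, at most four of which contain an edge of $T$ that leaves $C$ or $C'$. So there is a \emph{bundle} of at least $\omega/1024$ consecutive missing edges with no such edge in the sectors between them. The core is $C\cup C'$ together with this bundle.

Take all clusters and one edge from each bundle, and extend this forest to a spanning tree $T_1$ using edges of $T$. We have added at most $8k$ edges, all from $T^*$, and removed equally many. This gives the bounds on $T_1$, as well as~(i). Part (ii) follows from $\omega/1024-1\geq\omega/2048$. The ports of a core are among the edges of $T$ that leave its clusters, and there is a port since $Z\neq\emptyset$. This gives (iii).
\end{proof}

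\subsection{Exchange Rounds}\label{sec:rounds}

\begin{lemma}\label{lem:rounds}
There are constants $c_1,\rho\geq1$ such that a $(k,N)$-task of size $s$, where $N\geq k$, can be solved with at most $c_1\log(2N/k)$ subtasks and at most $c_1k\log(2N/k)$ further redraws. Every subtask is a $(k,\rho k)$-task. The subtasks, and all layouts that occur outside them, have size $O(s)$.
\end{lemma}
\begin{proof}
Each wire of $I$ corresponds to a path $H$ in $G$. Redraw it as $\partial\N(H)$ minus a short bead-free arc. Extend these paths to a spanning tree $T$ by adding fewer than $k$ edges. The wires now have $O(k)$ pieces on $\sigma(T)$, so one subtask puts them on $\sigma(T)$.

Suppose that the wires lie on $\sigma(T)$, and let $X=|T^*\setminus T|$. If $X<\kappa^2k$, then by~\eqref{eq:close} one subtask puts them on $\sigma(T^*)$, and trimming puts them on $\tau$. Otherwise we perform a \emph{round}, which has three steps.

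\emph{Step 1.} Take $T_1$ and the cores from Lemma~\ref{lem:cores}. By~\eqref{eq:close}, one subtask puts the wires on $\sigma(T_1)$.

\emph{Step 2.} For a core $K$, let $U_K$ be a thin neighborhood of the union of $\N(K)$ with all faces of $K$, on the sphere, that contain no port. Such a face contains no vertex of $G$, since $T_1$ is connected. It follows that the sets $U_K$ are pairwise disjoint. By Lemma~\ref{lem:cores}(iii), at most two faces of $K$ contain ports, so $U_K$ is a disk or an annulus.

Discard a core if $U_K$ contains $o$ or an endpoint of a wire of $I$. Also discard it if $U_K$ contains more than $f$ beads that are free or lie on $\tau$. By~\eqref{eq:slack}, there are at most $(2k+1)f$ such beads in total. We thus discard at most $4k+1$ cores, and at least $2k$ remain. In each remaining core $K$, replace $T_1\cap K$ by a spanning tree of $K$ that contains $T^*\cap K$. The result is a spanning tree $T_2$ of $G$, and Lemma~\ref{lem:cores}(ii) gives
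\begin{equation}\label{eq:progress}
|T^*\setminus T_2|\leq\bigl(1-2^{-10}\kappa^{-1}\bigr)X.
\end{equation}

The tracks $\sigma(T_1)$ and $\sigma(T_2)$ agree outside the sets $U_K$ of the remaining cores. Inside $U_K$, each of them consists of at most four arcs, which lead from each port to the next port around the respective spanning tree of $K$. This cyclic order is the same for both trees. Indeed, either there are at most two ports, or the order is that in which they occur along one face of $K$. So the arcs of the two tracks join the same pairs of points on $\partial U_K$.

No wire of $I$ ends in $U_K$. Hence each arc of $\sigma(T_1)\cap U_K$ either lies in a wire, or avoids all wires and is bead-free. Replace each arc of the first kind by the corresponding arc of $\sigma(T_2)$. This may change the numbers of beads, which we correct as follows. Let $\beta$ be the curve $\partial\N(T_2\cap K)$, cut open where a port is attached. It contains all beads of $\tau$ in $U_K$, and each new arc has one piece on it. Slide along $\beta$ so that each new arc has as many beads as the arc it replaces.

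The result is a layout, and Lemma~\ref{lem:annulus}, applied to the wires of $I$ that meet $U_K$, reaches it with $O(1)$ redraws. We treat the remaining cores one after another.

\emph{Step 3.} By Lemma~\ref{lem:slide}, the wires now have $O(1)$ pieces on $\sigma(T_2)$ inside each $U_K$, and so $O(k)$ pieces in total. One subtask puts them on $\sigma(T_2)$, and we continue with $T=T_2$.

Initially $X\leq N$, so by~\eqref{eq:progress} there are $O(\log(2N/k))$ rounds. Each uses two subtasks and $O(k)$ further redraws. All tracks $\sigma(T)$ run on the boundaries of one fixed system of disks and bands, which has size $O(s)$. The slides of a round lie in disjoint neighborhoods and add $O(s)$ to the size, and Step~3 removes them again. So the size does not accumulate from round to round.
\end{proof}

\begin{proposition}\label{prop:task}
A $(k,N)$-task of size $s$, where $N\geq k$, can be solved with $O(k\log(2N/k))$ redraws, through layouts of size $O(k^{O(1)}s)$.
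\end{proposition}
\begin{proof}
By Lemma~\ref{lem:rounds}, it suffices to treat $(k,\rho k)$-tasks. Fix $r$ so large that
\[
c_1\log(2\sqrt r)\cdot\frac{3c_0\rho}{\sqrt r}\leq\frac12 .
\]
Let $g(k)$ be the largest number of redraws made by the following algorithm on a $(k,\rho k)$-task.

If $k<\sqrt r$, the wires of the task and its track form an $O(1)$-graph, and we apply Lemma~\ref{lem:bounded}. Otherwise we apply Lemma~\ref{lem:settle}. Its subtask is a $(k',\rho k)$-task, where
\[
k'=\left\lceil \frac{c_0\rho k}{\sqrt r}\right\rceil+1\leq\frac{3c_0\rho k}{\sqrt r}\leq\frac k2
\qquad\text{and}\qquad \frac{\rho k}{k'}\leq\sqrt r .
\]
We apply Lemma~\ref{lem:rounds} to it, and solve the resulting $(k',\rho k')$-tasks recursively. For some constant $c_2$, this gives
\[
g(k)\leq c_2k+c_1\log(2\sqrt r)\,\bigl(k'+g(k')\bigr).
\]
If $g(k')\leq Ck'$, then $g(k)\leq c_2k+(1+C)k/2$, which is at most $Ck$ when $C\geq2c_2+1$. Hence $g(k)=O(k)$ by induction. The recursion has depth at most $\log k$, and each level multiplies the size by at most a constant.
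\end{proof}

\subsection{Sorting Along a Track}\label{sec:sort}

\begin{lemma}\label{lem:sort}
Suppose that all $k$ wires are subarcs of a track of size $s$. They can be put on the track in any prescribed order with $O(k\log 2k)$ redraws, through layouts of size $O(s)$.
\end{lemma}
\begin{proof}
Color the first half of the wires in the prescribed order red, and the others blue. We move the red wires to the left of the blue ones with $O(k)$ redraws, and then recurse on both halves.

At any time the track consists, from left to right, of finished red wires, a left gap, the unprocessed wires, a right gap, and finished blue wires. One more wire, the \emph{carrier}, covers both gaps. It passes the unprocessed wires along a fixed bead-free arc parallel to the track. Initially the leftmost wire is the carrier, and the right gap has no beads.

By symmetry, assume that the carrier $J$ is red. Let $E$ be the leftmost unprocessed wire, and add its beads to the left gap. If $E$ is red, it fits at the beginning of the left gap. If $E$ is blue, note that the two gaps have as many beads as $J$ and $E$ together. So $J$ fits at the beginning of the left gap, or $E$ fits at the end of the right gap. In each case we finish one of the two wires and make the other the carrier. By Lemma~\ref{lem:bounded}, this takes $O(1)$ redraws. When no unprocessed wire remains, the gaps merge and the carrier is placed there.
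\end{proof}

\subsection{Reduction from Maps to Wires}\label{sec:reduction}

Let $M=(D_1,\dots,D_k)$ and $M'=(D'_1,\dots,D'_k)$ have complexity at most $n$, so that $k\leq n$. Let $a_i=\area(D_i)=\area(D_i')$, and assume that $a_1$ is the largest area. District~$1$ will be the background.

\paragraph{Beads.}
Triangulate the overlay of $M$ and $M'$ with $m=O(n^2)$ triangles. Put
\[
q=10(m+k),\qquad u=a_1/q,\qquad f=6(m+k),\qquad b_i=\lfloor a_i/u\rfloor+1\quad(2\leq i\leq k).
\]
By segments through one of its vertices, cut each triangle into triangles of area $u$, called \emph{cells}, and a remainder of area less than $u$. Place one bead in the interior of each cell. The set $P$ of beads has at most $kq$ elements. Fix a set $P_0$ of $f$ beads.

Let $H$ be the union of district $1$ and the districts with indices in $J\subseteq\{2,\dots,k\}$, in either map. The remainders have total area less than $mu$, so
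\begin{equation}\label{eq:room}
|(P\setminus P_0)\cap H|\;>\;q+\sum_{i\in J}(b_i-1)-m-f\;>\;\sum_{i\in J}b_i .
\end{equation}
Let $b_1=|P|-f-\sum_{i\geq2}b_i$. Then $b_1>0$ by~\eqref{eq:room}, and $b_1\leq q-f$ because $|P|\leq\sum_i a_i/u$. Thus~\eqref{eq:slack} holds. Wire~$1$ is a dummy that holds the surplus beads; it will not be turned into a district.

\paragraph{Initial Layouts.}
Order the districts of $M$ by Lemma~\ref{lem:order}, starting with $D_1$. Let $H_j$ be the union of the first $j$ districts. Choose trees $\Theta_1\subset\dots\subset\Theta_k$ such that $\Theta_j$ lies in $\inter H_j$ and has bead set $(P\setminus P_0)\cap H_j$. They are obtained by growing a spanning tree of the cells and remainders, one district at a time.

Take thin closed disks $\Delta_j\subset\inter H_j$ around $\Theta_j$, with $\Delta_{j-1}\subset\inter\Delta_j$, such that $\partial\Delta_j$ passes through the beads of $\Theta_j\setminus\Theta_{j-1}$ (all beads of $\Theta_1$ if $j=1$). Cut these nested curves open and join them into one arc $\sigma$, which runs through them from the inside out. It has size $n^{O(1)}$ and bead set $P\setminus P_0$. For every $j$, an initial part of $\sigma$ lies in $\inter H_j$ and contains all beads of $(P\setminus P_0)\cap H_j$.

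Lay the wires $2,\dots,k$ along $\sigma$ in the chosen order of the districts, followed by wire~$1$. Call this layout $\A$. By~\eqref{eq:room}, we can do this so that the wire of the $j$th district lies in $\inter H_j$ for every $j\geq2$. Define $\sigma'$ and $\A'$ from $M'$ in the same way.

\begin{lemma}\label{lem:realize}
If $t$ redraws transform $\A$ into $\A'$ through layouts of size at most $s$, then at most $t+2(k-1)$ ReCom moves transform $M$ into $M'$ through maps of complexity $(sn)^{O(1)}$.
\end{lemma}
\begin{proof}
Choose $\eta>0$ with $(1-\eta)b_iu>a_i$ for all $i\geq2$. Around each bead take a tiny triangle homothetic to its cell. Make it so small that every wire in the sequence either misses it, or contains the bead and meets it in a horizontal segment. Let $\varphi$ be a piecewise linear homeomorphism of $\R$ that is the identity outside the interiors of the cells, and expands each tiny triangle to a homothetic triangle of area at least $(1-\eta)u$. It needs $O(1)$ linear pieces per cell.

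Let $A$ be a wire with index $i\geq2$ in the sequence. Add to $A$ the tiny triangles of its beads, and apply $\varphi$. The result is contractible and has area more than $a_i$. A thin neighborhood of it is a simple polygon in $\inter\R$. By Lemma~\ref{lem:split}, this contains a simple polygon $E(A)$ of area exactly $a_i$, with $(sn)^{O(1)}$ vertices. If the neighborhoods are thin enough, disjoint wires get disjoint polygons, and $A\subset\inter H_j$ implies $E(A)\subset\inter H_j$. The same holds for the corresponding unions in $M'$.

Each layout in the sequence now defines a map. Its districts are $E(A_2),\dots,E(A_k)$ and their closed complement, a polygon of area $a_1$, which is district~$1$. A redraw of wire $i\geq2$ is a ReCom move on districts $1$ and $i$, and a redraw of wire $1$ changes nothing.

It remains to get from $M$ to the map of $\A$. Suppose that the second to $(j-1)$st districts have been replaced by their polygons, and that district $1$ is the rest of $H_{j-1}$. Then district $1$ contains $\partial H_{j-1}$, so it shares a segment with the $j$th district, say $D_i$. Recombine the two into $E(A_i)$ and the rest of their union. This rest is the polygon $H_j$ with disjoint simple polygons removed from its interior, so it is a polygon, and it has area $a_1$. After $k-1$ moves we reach the map of $\A$. The same argument applies to $M'$, and moves are reversible.
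\end{proof}

\subsection{Full Reconfiguration Algorithm}

\begin{theorem}\label{thm:upper}
Let $M$ and $M'$ be area-compatible $k$-district maps of complexity at most $n$ in a simple polygon. Then $O(k\log n)$ ReCom moves transform $M$ into $M'$, taking each district to its prescribed partner of the same area. All intermediate maps have complexity $n^{O(1)}$. The constants in both bounds are absolute.
\end{theorem}
\begin{proof}
The layout $\A$, the set of all its wires, and the track $\sigma'$ form a task. Its size, and hence its number of pieces, is $n^{O(1)}$. Proposition~\ref{prop:task} solves it with $O(k\log n)$ redraws. Lemma~\ref{lem:sort} puts the wires in the order of $\A'$ with $O(k\log n)$ more. Every wire now has the same beads as in $\A'$, and shortening and then lengthening each wire gives $\A'$ itself. Since $k\leq n$, all layouts have size $n^{O(1)}$. Lemma~\ref{lem:realize} completes the proof.
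\end{proof}

\section{Lower Bound Construction}\label{sec:lower}

In this section $\R=[0,1]^2$, area is Euclidean, and every district has area $1/k$. The target is always the map of $k$ vertical strips $Q_1,\dots,Q_k$, with the districts matched in any way.

\paragraph{Overview.}
We give one initial map that requires $\Omega(k\log k)$ moves, and another that requires $\Omega(k\log(n/k))$ moves. The first bound is Floyd's argument for matrix transposition~\cite{Floyd}.

\begin{lemma}\label{lem:entropy}
Transforming $k$ horizontal strips into $k$ vertical strips takes at least $\frac12k\log k$ moves.
\end{lemma}
\begin{proof}
To a district $D$ assign the probability vector $p(D)=(k\cdot\area(D\cap Q_j))_{j=1}^k$. Let $\Phi$ be the sum of the entropies of these vectors. Initially $\Phi=k\log k$, and finally $\Phi=0$. A move on $D$ and $D'$ preserves the average of $p(D)$ and $p(D')$. If this average has entropy $h$, the entropies of $p(D)$ and $p(D')$ have a sum in $[2h-2,2h]$. So a move changes $\Phi$ by at most $2$.
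\end{proof}

\paragraph{Construction.}
Group the vertical strips into $\lfloor k/3\rfloor$ rectangles of three strips each, called \emph{zones}, leaving at most two strips over. We measure winding in a zone by unfolding it into the plane.

Consider the lattice $\Lambda=\{(a+b\sqrt2,\,a-b\sqrt2):a,b\in\mathbb Z\}$. It contains no nonzero horizontal vector. It is invariant under $(x,y)\mapsto(\lambda x,y/\lambda)$, where $\lambda=3+2\sqrt2$. A power of this map gives any axis-parallel rectangle an aspect ratio of at most $\lambda$. Hence there is a constant $A_0\geq1$ such that
\begin{equation}\label{eq:lattice}
\text{every open axis-parallel rectangle of area at least $A_0$ meets $\Lambda$.}
\end{equation}

Let $\Sigma$ be the quotient of the plane by the maps $z\mapsto\pm z+v$, for $v\in\Lambda$, and let $\pi$ be the projection. The surface $\Sigma$ is a flat sphere with four cone points. All but countably many horizontal lines project injectively and miss the cone points. Fix a unit segment $e$ on such a line. Cutting $\Sigma$ along $\pi(e)$ yields a polyhedral closed disk. Fix a piecewise linear homeomorphism from a square to this disk, such that the four cone points come from the interior of the right third of the square.

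Identify each zone $Y$ affinely with this square. We get a map $\psi:Y\to\Sigma$ that takes $\partial Y$ to $\pi(e)$, and $\inter Y$ homeomorphically to the rest of $\Sigma$. For an absolute constant $\nu$, every open $Z\subset Y$ satisfies
\begin{equation}\label{eq:distortion}
\area(Z)\leq\nu\cdot\area(Y)\cdot\area_\Sigma(\psi(Z)).
\end{equation}

\paragraph{Long Districts.}
Fix a zone $Y$. For a district $D$, let $\widetilde D=\pi^{-1}(\psi(\inter D\cap\inter Y))$. These sets are open and invariant under $\Lambda$, and they are disjoint for distinct districts of a map. We say that $D$ is \emph{$L$-long} in $Y$ if $\widetilde D$ contains a path whose bounding box has width at least $L$ and height at most $1/L$. An $L$-long district is also $L'$-long for all $L'\leq L$.

The left strip of $Y$ contains no cone point, so its interior lifts to disjoint disks of bounded diameter. Thus it is not $L_0$-long, for some absolute constant $L_0\geq1$.

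\begin{lemma}\label{lem:long}
There is a constant $c\in(0,1)$ with the following property. Suppose that some district of a map is $L$-long in $Y$, where $cL\geq1$. Then every set $\mathcal U$ of districts that covers at least a third of $Y$ contains a district that is $cL$-long in $Y$.
\end{lemma}
\begin{proof}
Put $w=cL$ and $h=(2A_0+1)/L$. Choose $c\leq1/4$ so small that $2wh\leq1$ and $6\nu wh<1/3$. Let $B=[-w,w]\times[-h,h]$. Suppose that no district in $\mathcal U$ is $w$-long. Then the given $L$-long district is not in $\mathcal U$. Let $\gamma$ be a path that shows it to be $L$-long. All translates of $\gamma$ by $\Lambda$ avoid $\widetilde D$ for every $D\in\mathcal U$.

Let $D\in\mathcal U$ and $p\in\widetilde D$. Consider the vectors $v$ for which $\gamma+v$ spans the $x$-range of $p+B$ and stays strictly between the heights of $p$ and of the top side of $p+B$. They include an open rectangle of area $(L-2w)(h-1/L)\geq A_0$. By~\eqref{eq:lattice}, a lattice translate of $\gamma$ thus separates $p$ from the top side within $p+B$. The same holds for the bottom side. So a path in $\widetilde D$ that starts at $p$ can first reach the boundary of $p+B$ only on a vertical side. Since $2h\leq1/w$, this would make $D$ a $w$-long district. We conclude that each component of $\widetilde D$ lies in $p+B$ for each of its points $p$.

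Let $Z$ be a component of $\inter D\cap\inter Y$. Every component of $\pi^{-1}(\psi(Z))$ projects onto $\psi(Z)$. If $\overline Z$ misses $\partial Y$, then $Z=\inter D$, which has area $\area(Y)/3$. But~\eqref{eq:distortion} bounds its area by $4\nu wh\cdot\area(Y)$, which is smaller. So $\overline Z$ meets $\partial Y$. Then some component of $\pi^{-1}(\psi(Z))$ has a point of $e$ in its closure, and therefore lies in $e+B$.

Hence $\psi$ maps all these sets $Z$, for all $D\in\mathcal U$, into $\pi(e+B)$. As $w\geq1$, this set has area at most $2h(1+2w)\leq6wh$. By~\eqref{eq:distortion}, the districts in $\mathcal U$ cover less than a third of $Y$, a contradiction.
\end{proof}

\paragraph{Initial Map.}
Given $L\geq1$, take a horizontal segment of length $L$ on a generic line. It projects injectively to $\Sigma\setminus\pi(e)$. Its preimage under $\psi$ is an arc in $\inter Y$ with $O(L)$ segments, because the linear pieces of $\psi$ lift to a fixed periodic triangulation of the plane. Thicken this arc, and join it to $\partial Y$ by a narrow corridor. This gives a thin simple polygon $W$ with $O(L)$ vertices, whose closed complement in $Y$ is also a simple polygon.

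Apply Lemma~\ref{lem:split} to the complement, at an end of its common boundary with $W$, to enlarge $W$ to a simple polygon of area $1/k$. Apply the lemma again to halve the rest of $Y$. Do this in every zone, and keep the leftover strips. The resulting map $M_L$ has complexity $O(kL)$, and it has an $L$-long district in every zone.

\begin{lemma}\label{lem:zones}
If $L$ exceeds an absolute constant and $k\geq3$, then transforming $M_L$ into the vertical strips takes $\Omega(k\log L)$ moves.
\end{lemma}
\begin{proof}
Consider a sequence of $t$ moves that does so. Let $\theta_i(Y)$ be the fraction of the zone $Y$ that is covered by the two districts of the $i$th move. These have total area $2/k$, so
\begin{equation}\label{eq:share}
\sum_Y\theta_i(Y)\leq\tfrac23\qquad\text{for every }i.
\end{equation}

Fix $Y$. Greedily cut the sequence into maximal \emph{phases} of consecutive moves in which the values $\theta_i(Y)$ sum to at most $2/3$. Let $\ell$ be the number of phases. The sum over two consecutive phases exceeds $2/3$, so $\sum_i\theta_i(Y)\geq\frac23\lfloor\ell/2\rfloor$.

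A district that is recombined during a phase is unchanged until its first move in that phase, and this move counts its area in $Y$. Hence the districts that are not recombined during the phase cover at least a third of $Y$. By Lemma~\ref{lem:long}, if some district is $L'$-long at the start of the phase and $cL'\geq1$, then one of these unchanged districts is $cL'$-long at its end.

Suppose that $c^{\ell+1}L\geq L_0$. Then some district of the final map is $c^\ell L$-long. One more application of Lemma~\ref{lem:long} shows that the left strip of $Y$ is $L_0$-long, which is false. Therefore $\ell=\Omega(\log L)$, and $\sum_i\theta_i(Y)=\Omega(\log L)$. Summing over the $\lfloor k/3\rfloor$ zones and using~\eqref{eq:share} gives $t=\Omega(k\log L)$.
\end{proof}

\begin{theorem}\label{thm:lower}
For all $k\geq3$ and $n\geq4k$, there are two maps of complexity at most $n$ in the unit square, each with $k$ districts of equal area, such that $\Omega(k\log n)$ ReCom moves are needed to transform one into the other.
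\end{theorem}
\begin{proof}
Let $C$ be a large constant. If $n/k\leq\max(k,C)$, then $\log n=O(\log k)$, and we use Lemma~\ref{lem:entropy}, whose maps have complexity $4k$. Otherwise $n/k>\max(\sqrt n,C)$, and we use Lemma~\ref{lem:zones} with $L=\Theta(n/k)$.
\end{proof}

\section{Conclusions}

In the worst case, $\Theta(k\log n)$ recombination moves are needed to reconfigure polygonal maps with $k\geq3$ districts and complexity $n\geq4k$. This number of moves can be achieved with intermediate maps of polynomial complexity, which settles the two problems on the continuous model raised in~\cite{AGSTW}.

Our constants are large, and so is the exponent in the bound on the complexity. For three districts in a square, intermediate maps of linear complexity suffice~\cite{AGSTW}, and we do not know whether this is true for all $k$. Our lower bound uses districts of equal area. It would also be interesting to determine the worst case for each prescribed list of areas.

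\end{document}
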